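# Branching quasi-processes: sharp existence criteria and a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Maiwald proved that, under a second-moment condition, the branching quasi-processes of a branching Markov chain correspond bijectively to its excessive measures. We find the necessary and sufficient condition for this bijection. We determine exactly which excessive measures occur, whether or not the condition holds. We also classify all branching quasi-processes, including those with infinite occupation measure. No moment beyond the first is assumed. As applications, we answer questions of Aurillard and of Legrand, Sabot and Schapira on critical tree-indexed walks.

## 1. Setting and results

### 1.1 Setting

We use the model of [DM]. Let $p$ be a stochastic matrix on a countable set $S$. An individual at $x$ has $\xi_x$ children, placed independently according to $p(x,\cdot)$. Let $m_x$ and $f_x$ be the mean and generating function of $\xi_x$. When $m_x>0$, let $\hat\xi_x$ be its size-biased version. Put $Q(x,y)=m_xp(x,y)$. As in [DM], we assume throughout that
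$$G=(g(x,y))=\sum_{n\ge0}Q^n$$
has finite entries. For a nonnegative matrix $A$, a measure $\rho$ on $S$ is *$A$-excessive* if it is finite at every point and $\rho A\le\rho$. It is *invariant* if equality holds. We write $\langle\rho,f\rangle=\sum_x\rho(x)f(x)$.

In a forest, each individual $i$ has a distinct label in $[0,1]$, a location $V(i)$, at most one parent and finitely many children. Newly created individuals always receive independent uniform labels. An individual counts as its own ancestor and descendant. A *tree* is a nonempty forest in which any two individuals have a common ancestor; it may have no root.

For a forest $t$ and $K\subset S$:

- $N_K$ is the number of individuals in $K$.
- $t_i$ is the tree of descendants of $i$.
- $H_K$ is the set of individuals in $K$ with no strict ancestor in $K$.
- $\Pi_Kt=\bigcup_{i\in H_K}t_i$.

A forest is *transient* if $N_K<\infty$ for all finite $K$. Let $\mathfrak T$ be the set of transient trees, and let $\mathfrak T_K=\{t\in\mathfrak T:N_K>0\}$.

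Write $P^x$ and $P^{\mathbf x}$ for the laws of the branching chain started from a site $x$ or from a finite configuration $\mathbf x$. Write $P^\lambda$ for their mixtures under a measure $\lambda$. A *branching quasi-process* (BQP) is a measure $\Xi$ on $\mathfrak T$ such that, for every finite $K$,
$$\Xi(\mathfrak T_K)<\infty,\qquad \Xi(\mathfrak T_K,\ \Pi_K\in\cdot)=P^{\mu_K}.\tag{1.1}$$
Here $\mu_K$ is the distribution under $\Xi|_{\mathfrak T_K}$ of the configuration $\mathbf x_K$ of locations of $H_K$. The *occupation measure* of $\Xi$ is $\nu(x)=\int N_x\,d\Xi$.

For a finite set $B$, put
$$u(x)=P^x(N_B>0),\qquad h(x)=E^x|H_B|,\qquad \gamma(x)=E^xN_B=G1_B(x).$$
Then $u\le h\le\gamma\le(\max_B\gamma)h$, and $Qh=h$ off $B$. We add a subscript $B$ when needed. The set $B$ is *norming* if $h>0$ everywhere. On $D=\{x\notin B:h(x)>0\}$, set
$$Z_x=(\hat\xi_x-1)\,h(x)/m_x .$$

### 1.2 Previous results

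The best general result I know is [DM, Theorem 2.8]. It assumes that $B$ is norming, that all offspring variances are finite, and that
$$\sup_x\frac1{h(x)}\sum_{z\notin B}g(x,z)h(z)\,EZ_z<\infty.\tag{1.2}$$
It concludes that $\Xi\mapsto\nu$ is an isomorphism from the cone of BQPs onto the cone of $Q$-excessive measures. That paper also reduces existence for a given $\nu$ to transience of a randomly decorated path, but gives only sufficient conditions for this transience.

For critical branching, this is transience of the walk indexed by the infinite critical tree. It is the hypothesis under which Zhu [Z2] constructs branching interlacements. The following cases are known, under moment conditions on the steps.

- On $\mathbb Z^d$ with finite offspring variance, transience holds exactly when $d\ge5$ [BC, LL].
- Suppose $f(1-s)-(1-s)=s^\alpha L(1/s)$, with $1<\alpha<2$ and $L$ slowly varying. There is transience for $d>2\alpha/(\alpha-1)$ [LL] and recurrence for $d<2\alpha/(\alpha-1)$ [A]. At equality, Aurillard [A] proves transience if $\sum_nL(n^{2/(\alpha-1)})/n<\infty$ and recurrence if $L\to\infty$. He leaves open whether the summability condition is necessary, and whether the infinite tree is always recurrent when $\alpha=1$.
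- For random conductances on $\mathbb Z^d$ with $d\le4$, Legrand, Sabot and Schapira [LSS] prove recurrence. They assume a third offspring moment, a mixing condition, and sufficiently high moments of the conductances and their inverses. They conjecture that first moments of the latter suffice.

### 1.3 New results

Replace the arithmetic mean of $1+Z_x$ by its harmonic mean:
$$\Psi(x)=\Big(E\frac1{1+Z_x}\Big)^{-1}-1\quad(x\in D),\qquad \Psi=0\text{ off }D.$$
This function is always finite, and $\Psi(x)\le EZ_x$ by Jensen's inequality.

**Theorem 1 (sharp form of the Dereich–Maiwald theorem).** *Let $B$ be norming. The following are equivalent.*

*(a) The occupation map is an isomorphism from the cone of all BQPs onto the cone of $Q$-excessive measures.*

*(b) $\inf_x u(x)/h(x)>0$.*

*(c) $\displaystyle\sup_x\frac1{h(x)}\sum_zg(x,z)h(z)\Psi(z)<\infty$.*

The next theorem treats one measure at a time and needs no norming set. For a $Q$-excessive $\nu$, the *adjoint chain* $(X_k)$ on $\{\nu>0\}$ jumps from $x$ to $y$ with probability $\nu(y)Q(y,x)/\nu(x)$. It is killed with the remaining probability.

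The *backward tree at $o$* is built from this chain started at $o$. Place an individual $i_k$ at $X_k$, with $i_{k+1}$ the parent of $i_k$. Give $i_0$ an ordinary progeny. Give each $i_k$ with $k\ge1$ a further $\hat\xi_{X_k}-1$ children, placed according to $p$ and each with an ordinary progeny. All these choices are independent.

**Theorem 2 (which excessive measures occur).**

*(i) If the occupation measure $\nu$ of a BQP is finite at every point, then $\nu$ is $Q$-excessive and determines the BQP. The BQP is carried by rootless trees if and only if $\nu$ is invariant.*

*(ii) Let $\nu$ be $Q$-excessive, let $B$ be finite, and let $o\in B$ with $\nu(o)>0$. For the backward tree at $o$, almost surely,*
$$\text{the tree is transient}\iff N_B<\infty\iff\sum_k\Psi_B(X_k)<\infty .$$

*(iii) A $Q$-excessive $\nu$ is the occupation measure of a BQP if and only if, from every starting point $o$ with $\nu(o)>0$,*
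$$\sum_k\Psi_{\{o\}}(X_k)<\infty\quad\text{almost surely.}$$
*If $B$ is norming, it is equivalent to require $\sum_k\Psi_B(X_k)<\infty$ almost surely from every $o\in B$ with $\nu(o)>0$.*

Occupation measures can be infinite, even for rootless BQPs (§7.3). A complete classification therefore needs a different operator. For norming $B$, define
$$\tilde Q(x,y)=1_{\{x\notin B\}}\,f_x'(1-pu(x))\,p(x,y),\qquad 
r(x)=\begin{cases}1,&x\in B,\\ P\big(\mathrm{Bin}(\xi_x,pu(x))\ge2\big),&x\notin B.\end{cases}$$
The *trunk* of $t\in\mathfrak T_B$ is the set of common ancestors of all its individuals in $B$.

**Theorem 3 (classification of all BQPs).** *Let $B$ be norming. For a BQP $\Xi$, put*
$$\rho(x)=\frac1{u(x)}\int_{\mathfrak T_B}\#\{\text{trunk individuals at }x\}\,d\Xi .$$
*Then $\Xi\mapsto\rho$ is an isomorphism from the cone of all BQPs onto the cone of $\tilde Q$-excessive measures with $\langle\rho,r\rangle<\infty$. Moreover, $\Xi(\mathfrak T_B)=\langle\rho,r\rangle$, and $\Xi$ is carried by rootless trees if and only if $\rho$ is invariant.*

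Section 7 makes the criteria explicit and settles the questions from [A] and [LSS] listed above. For example, for nondegenerate critical branching simple random walk on $\mathbb Z^d$ with $d\ge3$, statement (a) holds exactly when
$$d\ge5\quad\text{and}\quad E\xi^{d/(d-2)}<\infty.$$

**Origins of the methods.** Backward trees go back to Kallenberg [K]; see also [LMW] and the size-biasing arguments of [LPP]. Adjoint chains and last exits are used as in Hunt [H]. Killing a chain by means of hitting probabilities appears in [Z1]. The regrowth in Lemma 8 is taken from [DM]. The Jensen bound in §5 is standard for perturbed Green functions [GH], and the cutoff argument in §7.1 is of the kind used in [Ka]. The proofs below do not rely on any theorem of [DM].

## 2. Ancestral lines

We use the branching property in the following form. Under $P^{\mathbf x}$, fix any $K\subset S$ and condition on the forest with the strict descendants of $H_K$ removed. Then the trees $t_j$, $j\in H_K$, are independent branching chains started at $V(j)$. In particular, for a measure $\lambda$ on $S$, the measure $P^\lambda$ is a BQP whenever $P^\lambda(\mathfrak T_K)<\infty$ for all finite $K$. Also, for norming $B$ and finite $L$,
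$$u\ge c_Lu_L,\qquad c_L:=\min_Lu>0.\tag{2.1}$$

Limits $K\uparrow S$ are taken along a fixed exhausting sequence of finite sets. We have $\Pi_K=\Pi_K\circ\Pi_L$ for $K\subset L$, and $\Pi_Kt$ exhausts $t$. Hence a finite measure on $\mathfrak T$ is determined by its images under the maps $\Pi_K$. We say that finite measures converge *locally* if each of these images converges in total variation.

### 2.1 Two markings

Encode a pointed tree $(t,i)$ by three pieces of data:

- its *line* of ancestors $i_0=i,i_1,\dots$, with locations $X_0,X_1,\dots$;
- its *crown* $t_i$;
- its *bushes*, where bush $k\ge1$ consists of the trees of the children of $i_k$ other than $i_{k-1}$.

In all our pointed trees, the line, the crown and each bush are transient. The whole tree need not be.

Fix a finite set $B$. We treat two choices of a marked set $M(t)$ in parallel, each with a matrix $A$ and a function $a$. In both, $M(t)=\emptyset$ when $N_B=0$.

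- **Spine marking.** $M(t)$ is the set of individuals in $B$, and $(A,a)=(Q,1_B)$.
- **Trunk marking** (for norming $B$). $M(t)$ consists of the youngest individual of the trunk, and $(A,a)=(\tilde Q,r)$.

Put $G_A=\sum_nA^n\le G$ and
$$W(x_0,\dots,x_n)=A(x_n,x_{n-1})\cdots A(x_1,x_0)\,a(x_0).$$
For a measure $\Theta$ on $\mathfrak T$, define
$$\Theta^\bullet=\int\sum_{i\in M(t)}\delta_{(t,i)}\,\Theta(dt).$$

To *decorate* a line is to attach an independent crown and independent bushes. The crown at $x$ has law $P^x$ conditioned on its root being marked. A bush at $x$ consists of $\hat\xi_x-1$ independent trees of law $P^{p(x,\cdot)}$. For the trunk marking, each bush is conditioned to avoid $B$. These laws are well defined along every line with $W>0$.

**Lemma 4.** *Under $(P^x)^\bullet$, the line $(x_0,\dots,x_n)$ has mass $1_{\{x_n=x\}}W(x_0,\dots,x_n)$. Given the line, the tree is obtained by decorating it. In particular, $G_Aa=\gamma$ for the spine marking and $G_Aa=u$ for the trunk marking.*

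*Proof.* The root is marked with probability $a(x)$, which proves the case $n=0$. For $n\ge1$, choose the number $k$ of children of the root, the child $j$ on the line, and its location $y$. The weight of this choice is
$$kP(\xi_x=k)p(x,y)=Q(x,y)P(\hat\xi_x=k).$$
Let $i\in t_j$. For the spine marking, $i\in M(t)$ if and only if $i\in M(t_j)$. For the trunk marking, we need in addition that $x\notin B$ and that the other $k-1$ subtrees avoid $B$. Summing over $k$ gives $A(x,y)$ and the stated bush law. Now apply induction to $t_j$. The last assertion follows by taking total masses. ∎

### 2.2 Lines built from an excessive measure

Let $\rho$ be $A$-excessive with $\langle\rho,a\rangle<\infty$. Let $\hat P$ be the law of the chain on $\{\rho>0\}$ with transitions $\rho(y)A(y,x)/\rho(x)$. Its Green function $\rho(y)G_A(y,x)/\rho(x)$ is finite. Start this chain from the measure $\rho a$ and decorate its path. This defines a finite measure $\Lambda^\rho$ on pointed trees, with
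$$\Lambda^\rho(X_0=x_0,\dots,X_n=x_n)=\rho(x_n)W(x_0,\dots,x_n).\tag{2.2}$$
Subtracting the mass of the lines that continue, and summing, gives
$$\Lambda^\rho(\text{the line is finite})=\langle\rho-\rho A,\ G_Aa\rangle.\tag{2.3}$$

For finite $K$, put $e_K(x)=1_K(x)\rho(x)\hat P^x(X\text{ never returns to }K)$. Decomposition at the last visit to $K$ gives $e_KG_A(x)=\rho(x)\hat P^x(X\text{ visits }K)$. Thus
$$e_KG_A\le\rho,\quad\text{with equality on }K.\tag{2.4}$$

If the line of $(t,i)$ visits $K$, define $\mathrm{cut}_K(t,i)=(t_j,i)$, where $j$ is the oldest member of the line in $K$. For a measure $\Lambda$, let $C_K\Lambda$ be the image under $\mathrm{cut}_K$ of its restriction to such lines. By (2.2), the Markov property of $X$ and Lemma 4,
$$C_K\Lambda^\rho=(P^{e_K})^\bullet.\tag{2.5}$$

**Lemma 5.** *Let $\Xi$ be a BQP and let $K\supset B$ be finite. Then $C_K\Xi^\bullet=(P^{\lambda_K})^\bullet$, where*
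$$\lambda_K(x)=\int\sum_{j\in H_K:\,V(j)=x}\chi_j\,d\Xi\in[0,\infty].$$
*Here $\chi_j=1$ for the spine marking, and $\chi_j=\prod_{j'\in H_K\setminus\{j\}}(1-u(V(j')))$ for the trunk marking. Consequently, for $x_n\in K$,*
$$\Xi^\bullet(X_0=x_0,\dots,X_n=x_n)=\lambda_KG_A(x_n)\,W(x_0,\dots,x_n).\tag{2.6}$$
*Suppose also that $\Xi^\bullet$ is finite, and that an $A$-excessive $\rho$ equals $\lambda_KG_A$ on $K$ for all such $K$. Then $\Xi^\bullet=\Lambda^\rho$.*

*Proof.* The oldest ancestor of $i$ in $K$ is $j$ exactly when $j\in H_K$ and $i\in t_j$. For the spine marking, $M(t)\cap t_j=M(t_j)$. For the trunk marking, this identity holds if the other trees of $\Pi_Kt$ avoid $B$; otherwise $M(t)\cap t_j=\emptyset$. The first assertion now follows from (1.1).

To obtain (2.6), use Lemma 4 and sum over the continuation of the line from $x_n$ to its last visit to $K$.

Under the last hypothesis, (2.2) and (2.6) show that the line has the same distribution under $\Xi^\bullet$ and $\Lambda^\rho$. Both $C_K\Xi^\bullet$ and $C_K\Lambda^\rho$ are obtained by decorating the cut line, so they coincide. As $K\uparrow S$, the cuts exhaust the line and its bushes. Hence $\Xi^\bullet=\Lambda^\rho$. ∎

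**Lemma 6.** *Suppose $\Lambda^\rho$ is carried by transient trees. Let $\Theta$ be the measure on $\mathfrak T_B$ obtained by weighting $\Lambda^\rho$ by $1/|M(t)|$ and forgetting $i$. Then $P^{e_K}|_{\mathfrak T_B}\to\Theta$ locally, and $\Theta^\bullet=\Lambda^\rho$.*

*Proof.* Fix a finite $L\supset B$. In a transient tree, the finitely many individuals in $L$ have a common ancestor on the line. So, for all large $K$, the cut is defined and changes neither $\Pi_Lt$ nor $M(t)$. By (2.5), the distribution of $(\Pi_Lt,M(t),i)$ under $(P^{e_K})^\bullet$ therefore converges in total variation to its distribution under $\Lambda^\rho$.

Weighting by $1/|M(t)|$ gives the local convergence. Under $(P^{e_K})^\bullet$, the point $i$ is uniform on $M(t)$ given $(\Pi_Lt,M(t))$, and this property passes to the limit. Since $L$ is arbitrary, under $\Lambda^\rho$ the point $i$ is uniform on $M(t)$ given $t$. This says that $\Theta^\bullet=\Lambda^\rho$. ∎

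## 3. Estimates on the hitting probability

On $\{h>0\}$, put $\varphi=u/h\in(0,1]$. Let
$$\theta(x)=1-E(1-pu(x))^{\hat\xi_x-1}$$
be the probability that an unconditioned bush at $x$ hits $B$.

**Lemma 7.** *On $D$,*
$$\tfrac14\varphi^2\Psi\le\theta\le2\Psi,\qquad \tfrac18\varphi^2\Psi u\le Qu-u\le\Psi u.$$

*Proof.* Fix $x\in D$ and drop it from the notation. Put $s=pu(x)$ and $b=ph(x)=h/m$. Then $u=E[1-(1-s)^\xi]\le ms=Qu$, so
$$\varphi b\le s\le b.$$
We use the elementary bounds
$$\tfrac12\min(1,ns)\le1-(1-s)^n\le\min(1,ns),\qquad \frac y{1+y}\le\min(1,y)\le\frac{2y}{1+y},$$
together with $E[Z/(1+Z)]=\Psi/(1+\Psi)$. First,
$$u\le 2E\frac{\xi b}{1+\xi b}=2hE\frac1{1+\hat\xi b}\le\frac{2h}{1+\Psi}.$$
Thus $1/(1+\Psi)\ge\varphi/2$. It follows that
$$\theta\ge\tfrac12E\min(1,\varphi Z)\ge\frac\varphi2\,\frac\Psi{1+\Psi}\ge\tfrac14\varphi^2\Psi,\qquad \theta\le E\min(1,Z)\le2\Psi.$$

Next,
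$$Qu-u=m\int_0^sE\big[1-(1-v)^{\hat\xi-1}\big]\,dv.\tag{3.1}$$
The integrand is concave and vanishes at $0$. Hence $Qu-u\ge ms\theta/2\ge u\theta/2$, which gives the lower bound.

Finally, the second-moment inequality for a binomial variable gives $1-(1-s)^k\ge ks/(1+(k-1)s)$ for $k\ge1$. Averaging over $\xi$ and using $s\le b$, we get $u\ge ms/(1+\Psi)$. This is the upper bound. ∎

## 4. Proof of Theorem 2

Use the spine marking, and write $\Lambda_B$ for $\Lambda^\nu$. Thus $\Lambda_B$ is the sum over $o\in B$ of $\nu(o)$ times the law of the backward tree at $o$. The measures $e_K$ and $\lambda_K$ do not depend on $B$.

**(i)** By (1.1), $\nu=\lambda_KG$ on $K$. For $y\in K$,
$$\sum_{x\in K}\nu(x)Q(x,y)\le\lambda_KGQ(y)\le\nu(y).$$
Letting $K\uparrow S$ shows that $\nu$ is excessive. The total mass of $\Xi^\bullet$ is $\nu(B)<\infty$, so Lemma 5 gives $\Xi^\bullet=\Lambda_B$. Weighting by $1/N_B$ recovers $\Xi|_{\mathfrak T_B}$ for every finite $B$, and hence $\Xi$. The assertion about roots follows from (2.3).

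**(ii)** We use the following consequence of (2.5) and Fatou's lemma. Suppose that an event $\mathcal A$, whenever it holds for $(t,i)$, also holds for $\mathrm{cut}_K(t,i)$ for all large $K$. Then
$$\Lambda_B(\mathcal A)\le\liminf_K\,(P^{e_K})^\bullet(\mathcal A).\tag{4.1}$$

*Step 1: $N_B<\infty$ implies transience.* By Markov's inequality and (2.4),
$$(P^{e_K})^\bullet(N_B\le n,\ N_y>n')\le nP^{e_K}(N_y>n')\le n\nu(y)/n'.$$
Apply (4.1) and let $n'\to\infty$. This shows that $\Lambda_B(N_B<\infty,\ N_y=\infty)=0$ for every $y$. The converse implication is trivial.

*Step 2: on $\{N_B<\infty\}$, the function $\varphi$ is bounded away from zero along the line.* Let $D_\varepsilon=\{x\in D:\varphi(x)<\varepsilon\}$. A marked individual whose line visits $D_\varepsilon$ descends from a member of $H_{D_\varepsilon}$. By the branching property,
$$\begin{aligned}(P^x)^\bullet(N_B\le n,\ \text{the line visits }D_\varepsilon)
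&\le E^x\sum_{j\in H_{D_\varepsilon}}N_B(t_j)1_{\{N_B(t_j)\le n\}}\\
&\le nE^x\sum_{j\in H_{D_\varepsilon}}u(V(j))\\
&\le n\varepsilon E^x\sum_{j\in H_{D_\varepsilon}}\gamma(V(j))\le n\varepsilon\gamma(x).\end{aligned}$$
By (4.1) and (2.4), the same event has $\Lambda_B$-measure at most $n\varepsilon\nu(B)$. Let $\varepsilon\downarrow0$, and then $n\to\infty$.

*Step 3.* Given the line, the bushes are independent. The crown and each bush have finitely many individuals in $B$. By the two Borel–Cantelli lemmas, almost surely $N_B<\infty$ if and only if $\sum_{k\ge1}\theta(X_k)<\infty$.

All but finitely many $X_k$ lie in $D$. So $\theta\le2\Psi$ shows that $\sum_k\Psi(X_k)<\infty$ implies $N_B<\infty$. The converse follows from $\Psi\le4\theta/\varphi^2$ and Step 2.

**(iii)** By (ii), we must show that $\nu$ is an occupation measure if and only if all its backward trees are almost surely transient. Necessity follows from the identity $\Xi^\bullet=\Lambda_B$ proved in (i).

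Conversely, suppose that they are transient. For each finite $B$, Lemma 6 gives a local limit $\Theta_B$ of $P^{e_K}|_{\mathfrak T_B}$. By uniqueness of local limits, $\Theta_{B'}|_{\mathfrak T_B}=\Theta_B$ for $B\subset B'$. So these measures are the restrictions of one measure $\Xi$ on $\mathfrak T$. Each $P^{e_K}$ satisfies (1.1), and this identity is preserved under total variation limits. Hence $\Xi$ is a BQP. Its occupation measure at $x$ is the total mass of $\Theta_{\{x\}}^\bullet=\Lambda_{\{x\}}$, which is $\nu(x)$.

Finally, let $B$ be norming and let $\nu(x)>0$. Choose $o\in B$ and $n$ with $Q^n(x,o)>0$. Then $\nu(o)>0$, and the adjoint chain from $o$ has $X_n=x$ with positive probability. On this event, the line and bushes beyond index $n$ are those of a backward tree at $x$. So almost sure transience at the points of $B$ implies it everywhere. ∎

## 5. Proof of Theorem 1

Let $Y$ be the chain with transitions $Q(x,y)h(y)/h(x)$ off $B$, stopped at its hitting time $\tau$ of $B$. We have $\tau<\infty$ almost surely, because $h(x)$ is the total $Q$-weight of the paths from $x$ that end at their first visit to $B$. The expected number of visits to $z$ before $\tau$ is at most $g(x,z)h(z)/h(x)$. Hence (c) implies
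$$C_0:=\sup_xE^x\sum_{k<\tau}\Psi(Y_k)<\infty.\tag{c′}$$

**(c′) ⇒ (b).** Lemma 7 gives $\varphi(x)\ge e^{-\Psi(x)}E^x\varphi(Y_1)$ off $B$, and $\varphi=1$ on $B$. Iteration and Jensen's inequality give
$$\varphi(x)\ge E^x\exp\Big(-\sum_{k<\tau}\Psi(Y_k)\Big)\ge e^{-C_0}.$$

**(b) ⇒ (c).** Put $\Delta=1_{B^c}(Qu-u)\ge0$. Then $u+\Delta\le Qu+1_B$. Iterating and using $u\le\gamma$,
$$u+\sum_{k<n}Q^k\Delta\le Q^nu+\sum_{k<n}Q^k1_B\le\gamma.$$
By Lemma 7,
$$G(\varphi^3h\Psi)\le8G\Delta\le8\gamma\le8(\max_B\gamma)\,h.$$
Together with (b), this gives (c). So (b), (c) and (c′) are equivalent.

**(a) ⇒ (b).** If (b) fails, choose distinct sites $x_n$, $n\ge1$, with $\varphi(x_n)\le2^{-n}$. Put $\lambda=\sum_n\delta_{x_n}/h(x_n)$. Then $\langle\lambda,u\rangle\le1$, so $P^\lambda$ is a BQP by (2.1). Its occupation measure gives $B$ the mass $\langle\lambda,\gamma\rangle=\infty$, contradicting (a).

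**(b) and (c) ⇒ (a).** By (b), $\gamma\le Cu$ for some constant $C$. Let $\Xi$ be any BQP. Lemma 5, with the trunk marking, gives
$$\int_{\mathfrak T_B}N_B1_{\{\text{the trunk visits }K\}}\,d\Xi=\langle\lambda_K,\gamma\rangle\le C\langle\lambda_K,u\rangle\le C\,\Xi(\mathfrak T_B).$$
Letting $K\uparrow S$ yields $\nu(B)<\infty$.

Now take the spine marking. Since $\langle\lambda_K,\gamma\rangle=\nu(B)$ and $\gamma>0$, each $\lambda_K$ is finite. Therefore $\nu=\lambda_KG$ is finite on $K$. By Theorem 2(i), the occupation map is injective and takes values in the excessive measures. It is clearly linear.

For surjectivity, let $\nu$ be excessive. By (c), $G(\gamma\Psi)\le C'\gamma$ for some constant $C'$. By (2.2) and (2.4),
$$\int\sum_k\Psi(X_k)\,d\Lambda_B=\langle\nu,\gamma\Psi\rangle=\lim_K\langle e_K,G(\gamma\Psi)\rangle\le C'\nu(B)<\infty .$$
So Theorem 2(iii) applies. ∎

## 6. Proof of Theorem 3

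**Lemma 8.** *Let $B$ be norming. A BQP is determined by its restriction to $\mathfrak T_B$. If a finite measure $\Theta$ on $\mathfrak T_B$ is a local limit of such restrictions, then it extends to a BQP. If $\Theta$ is carried by rootless trees, so is the extension.*

*Proof.* Put $U(\mathbf x)=P^{\mathbf x}(N_B>0)$. For a nonempty configuration $\mathbf x$ in a finite set $L\supset B$, we have $U(\mathbf x)\ge c_L$. Every BQP satisfies
$$\Xi(\mathfrak T_B,\ \mathbf x_L=\mathbf x)=\mu_L(\mathbf x)U(\mathbf x).$$
So its restriction to $\mathfrak T_B$ determines all these $\mu_L$, and hence determines $\Xi$.

Given $\Theta$, define the finite measures $\mu_L(\mathbf x)=\Theta(\mathbf x_L=\mathbf x)/U(\mathbf x)$. The corresponding measures of the approximating BQPs converge to these in total variation. Hence
$$\Theta(\Pi_L\in\cdot)=P^{\mu_L}(\,\cdot\,,\ N_B>0).$$

For finite $K\supset B$, construct a finite measure $\Xi_K$ on $\mathfrak T_K$ as follows. Weight $\Theta$ by $1/U(\mathbf x_K)$, erase the strict descendants of $H_K$, and regrow them as independent branching chains. This preserves transience, connectedness and rootlessness.

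For $L\supset K$, the operation commutes with $\Pi_L$. It turns $P^{\mathbf x}(\cdot,\ N_B>0)$ into $P^{\mathbf x}(\cdot,\ N_K>0)$. Indeed, given the pruned forest, the event $N_B>0$ has probability $U(\mathbf x_K)$, which is positive exactly when $N_K>0$. Therefore
$$\Xi_K(\Pi_L\in\cdot)=P^{\mu_L}(\,\cdot\,,\ N_K>0)\qquad(L\supset K).$$
It follows that $\Xi_B=\Theta$, and that $\Xi_{K'}|_{\mathfrak T_K}=\Xi_K$ for $K\subset K'$.

Let $\Xi$ be the increasing limit of the $\Xi_K$. Taking $L=K$ gives (1.1) for finite sets containing $B$. For any other finite $K$, apply (1.1) to $K\cup B$ and use the branching property. ∎

We now prove the theorem, using the trunk marking. Write $\tilde G=G_{\tilde Q}$.

**From $\Xi$ to $\rho$.** The measure $\Xi^\bullet$ has finite mass $\Xi(\mathfrak T_B)$. Since $\tilde Gr=u>0$, every $x$ is the endpoint $x_n$ of a line with $W>0$. By (2.6), the number $\lambda_K\tilde G(x)$ is therefore finite and is the same for all finite $K\supset B\cup\{x\}$. Call it $\rho(x)$.

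Summing (2.6) over all $n$ and all lines with $x_n=x$ shows that the trunk has occupation measure $\rho u$. So $\rho$ is the measure in the theorem. Summing (2.6) over the next point of the line gives $\rho\tilde Q\le\rho$. The case $n=0$ gives $\langle\rho,r\rangle=\Xi(\mathfrak T_B)$.

By Lemma 5, $\Xi^\bullet=\Lambda^\rho$. By Lemma 8, $\rho$ determines $\Xi$.

**From $\rho$ to $\Xi$.** Let $\rho$ be $\tilde Q$-excessive with $\langle\rho,r\rangle<\infty$. We claim that $\Lambda^\rho$ is automatically carried by transient trees.

Fix a finite $L\supset B$. For $z\notin B$, let $r_L(z)$ be the $P^z$-probability that exactly one child of the root has a subtree hitting $B$, and some other child has a subtree hitting $L$. By (2.1), a subtree conditioned to hit $L$ hits $B$ with probability at least $c_L$. By independence of the subtrees,
$$r(z)\ge c_L^2\,P^z(\text{at least two children have subtrees hitting }L)\ge c_L^2\,r_L(z).$$

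By (2.2), the integral under $\Lambda^\rho$ of the number of bushes at $z$ is $\rho(z)\tilde Qu(z)$. Here $\tilde Qu(z)$ is the probability that exactly one child has a subtree hitting $B$. Given that event, the other subtrees have the bush law. Hence
$$\int\#\{\text{bushes hitting }L\}\,d\Lambda^\rho=\sum_{z\notin B}\rho(z)r_L(z)\le c_L^{-2}\langle\rho,r\rangle<\infty.$$
The line, the crown and each bush are transient, so the claim follows.

Lemmas 6 and 8 now give a BQP with $\Xi^\bullet=\Lambda^\rho$. By (2.2), its trunk has occupation measure $\rho u$. This proves surjectivity, and linearity is clear. The assertion about roots follows from (2.3) and Lemma 8. ∎

## 7. Applications

In §§7.1–7.2, all $\xi_x$ have the same law $\xi$, with mean $m\in(0,1]$. Put
$$F(s)=E\min\{1,(\hat\xi-1)s\}.$$
This function is concave and nondecreasing. Here $h\le1$, so $Z_x=(\hat\xi-1)\,ph(x)\le\hat\xi-1$. Thus $\Psi$ is bounded, and
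$$\Psi(x)\asymp E\frac{Z_x}{1+Z_x}\asymp F(h(x))\qquad(x\in D).\tag{7.1}$$

### 7.1 Critical branching

Suppose that $m=1$, that $P(\xi=1)<1$, and that $p$ is irreducible and transient with a positive invariant measure $\pi$. We say that *branching interlacements exist* if some BQP has occupation measure $\pi$. Fix a site $o$, and take $B=\{o\}$ and $\nu=\pi$. Then $h=g(\cdot,o)/g(o,o)$.

**Corollary 9.**

*(i) Almost surely, the backward tree at $o$ is transient exactly when $\sum_kF(g(X_k,o))<\infty$. Branching interlacements exist exactly when this event has probability one. If $E\xi^2<\infty$, the series can be replaced by $\sum_kg(X_k,o)$.*

*(ii) Let $p$ be a random walk on a countable group with identity $o$, and let $\pi$ be counting measure. The backward tree is almost surely transient if*
$$\sum_zg(z,o)F(g(z,o))<\infty.\tag{7.2}$$
*Otherwise it almost surely visits $o$ infinitely often.*

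*(iii) In (ii), suppose that the group is $\mathbb Z^d$ with $d\ge3$, and that $g(z,0)\asymp(1+|z|)^{2-d}$. Then (7.2) is equivalent to Theorem 1(a). It is also equivalent to*
$$d\ge5\quad\text{and}\quad E\xi^{d/(d-2)}<\infty.$$

*(iv) Let $p$ be a nearest-neighbour walk on a locally finite graph, with loops allowed, that is reversible with respect to $\pi$. Let $v(n)$ be the $\pi$-measure of the ball of radius $n$ about $o$. If*
$$\sum_n n^3/v(n)=\infty,$$
*then the backward tree almost surely visits $o$ infinitely often. In particular, branching interlacements do not exist.*

*Proof.* **(i)** This follows from Theorem 2 and (7.1). If $E\xi^2<\infty$, then $F(s)\asymp s$ on bounded intervals.

**(ii)** The chain $X$ is the reversed walk. Started from $y$, it makes $g(z,y)$ visits to $z$ on average. Thus the sum in (7.2) is the expectation of the series in (i), which proves the first assertion.

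By irreducibility, $g(\cdot,y)\asymp g(\cdot,o)$ for each fixed $y$. So divergence of the series in (i) is invariant under the shift of the i.i.d. increments of $X$, and has probability zero or one. It remains to show that this probability is positive when (7.2) fails.

Suppose first that $\{z:g(z,o)>t\}$ is infinite for some $t>0$. Each of its points is visited with probability at least $t/g(o,o)$. Hence infinitely many are visited with at least that probability, and the series then diverges.

Otherwise, put
$$F_t=F1_{(t,\infty)},\qquad J_t=\sum_kF_t(g(X_k,o)),\qquad I_t=\hat E^oJ_t<\infty.$$
Monotonicity gives
$$sF_t(s')\le sF_t(s)+s'F_t(s').\tag{7.3}$$
By translation invariance, $\hat E^yJ_t\le2I_t$ for all $y$. The Markov property then gives $\hat E^oJ_t^2\le4I_t^2$. By the Paley–Zygmund inequality, $\hat P^o(J_t\ge I_t/2)\ge1/16$. Since $I_t\to\infty$ as $t\downarrow0$, the series diverges with positive probability.

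**(iii)** The sum in (7.2) is comparable to
$$E\Big[\xi\sum_{n\ge1}n\min\{1,(\xi-1)n^{2-d}\}\Big].$$
For $\xi\ge2$, the inner sum is infinite if $d\le4$, and is comparable to $\xi^{2/(d-2)}$ if $d\ge5$. This gives the moment criterion.

Theorem 1(a) implies (7.2) by (i) and (ii). For the converse, one of $|x-z|$ and $|z|$ is at least $|x|/2$. Therefore
$$g(x,z)g(z,0)\le Cg(x,0)\big(g(x,z)+g(z,0)\big).$$
Multiply by $F(g(z,0))$, sum over $z$, and use (7.3) with $F$ in place of $F_t$. This shows that (7.2) implies Theorem 1(c).

**(iv)** Put $\Delta=1_{B^c}(pu-u)$ and $a_0=1-pu(o)$. Then $u-pu=a_01_B-\Delta$. Since $p^nu\le p^n\gamma\to0$, we have $u=a_0\gamma-G\Delta$. By (2.5), bounded convergence and (2.4),
$$\kappa:=\int\frac1{N_o}\,d\Lambda_B=\lim_K\langle e_K,u\rangle=a_0\pi(o)-\langle\pi,\Delta\rangle.$$
In particular, $\langle\pi,\Delta\rangle<\infty$. Off $o$,
$$\Delta=E\big(\mathrm{Bin}(\xi,pu)-1\big)_+\ge P(\xi\ge2)(pu)^2\ge P(\xi\ge2)u^2.$$
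Hence $\langle\pi,u^2\rangle<\infty$. We must show that $\kappa=0$.

Let $\mathcal E$ be the Dirichlet form of the conductances $\pi(x)p(x,y)$. Thus $\mathcal E(w,\eta)=\langle\pi,\eta(w-pw)\rangle$ for finitely supported $\eta$. Write $|x|$ for the distance from $o$, and let $R=2^j$ with $j\ge1$. Define two functions of $|x|$ by linear interpolation:

- $\eta$ equals $1$ on $[0,R]$ and $0$ on $[2R,\infty)$.
- $\zeta$ equals $1$ on $[R,2R]$ and $0$ outside $(R/2,4R)$.

Then
$$\kappa\le a_0\pi(o)-\langle\pi,\eta\Delta\rangle=\mathcal E(u,\eta)=\mathcal E(\zeta u,\eta),\qquad \mathcal E(\eta,\eta)\le v(2R)/R^2.$$
Also $\mathcal E(u,\zeta^2u)=-\langle\pi,\zeta^2u\Delta\rangle\le0$. Therefore
$$\begin{aligned}\mathcal E(\zeta u,\zeta u)&=\mathcal E(u,\zeta^2u)+\sum_{\{x,y\}}\pi(x)p(x,y)u(x)u(y)(\zeta(x)-\zeta(y))^2\\
&\le\frac2{R^2}\sum_{R/2\le|x|\le4R}\pi(x)u(x)^2.\end{aligned}$$
By the Cauchy–Schwarz inequality,
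$$\kappa^2\frac{R^4}{v(2R)}\le2\sum_{R/2\le|x|\le4R}\pi(x)u(x)^2 .$$
The right side is summable over $R=2^j$, whereas the hypothesis gives $\sum_j2^{4j}/v(2^{j+1})=\infty$. Hence $\kappa=0$. ∎

**Aurillard's questions.** The Green function estimate in (iii) holds for irreducible centred walks with a finite moment of order $d-1$; see [A, §1.2]. By the identity underlying (3.1), $sF(s)\asymp f(1-s)-(1-s)$ on $[0,1]$. At $d=2\alpha/(\alpha-1)$, condition (7.2) therefore becomes
$$\sum_nL(n^{2/(\alpha-1)})/n<\infty.$$
So Aurillard's sufficient condition is necessary. When $\alpha=1$, all offspring moments of order greater than one are infinite, so (iii) gives recurrence for every $d\ge3$. For $d\le2$ the line itself is recurrent.

**The conjecture of Legrand, Sabot and Schapira.** In the reversible case, the backward tree is the snake of [LSS], apart from the finite tree at its first vertex. Consider any random positive nearest-neighbour conductances on $\mathbb Z^d$, with $d\le4$ and $\sup_xE\pi(x)<\infty$. Fatou's lemma gives $\liminf_j2^{-4j}v(2^j)<\infty$ almost surely, so the series in (iv) diverges. The snake is therefore almost surely recurrent: by (iv) if the walk is transient, and trivially otherwise. This needs no mixing, no moments of the inverse conductances and no offspring moment beyond the mean.

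### 7.2 Subcritical branching

**Corollary 10.** *Let $0<m<1$, and let $p$ be any kernel admitting a norming set. If $E[\xi\log^+\xi]<\infty$, then Theorem 1(a) holds. For simple random walk on an infinite connected graph of bounded degree, this condition is also necessary.*

The subcritical results in [DM, §7] assume finite variance together with translation invariance or symmetry.

*Proof.* For the chain $Y$ of §5, we have $E^zm^{-\tau}\le1/h(z)$. By Jensen's inequality, $E^z\tau\le\log(1/h(z))/\log(1/m)$. Restart the chain at its first entrance to $\{h>t\}$, where $0<t<1$. The expected time spent in this set before $\tau$ is then at most $\log(1/t)/\log(1/m)$.

For $k\ge1$, use $\min(1,kh)=k\int_0^{1/k}1_{\{h>t\}}\,dt$ to get
$$E^x\sum_{j<\tau}\min(1,kh(Y_j))\le\frac{1+\log k}{\log(1/m)}.$$
Averaging over $k=\hat\xi$ and using (7.1) proves (c′).

Conversely, suppose the degrees are at most $\delta$. Then $h(x)\ge(m/\delta)h(y)$ whenever $x\notin B$ and $y$ is a neighbour of $x$. So $h(Y_{\tau-j})\ge(m/\delta)^j$. Also $\tau$ is at least the distance from $Y_0$ to $B$, which is unbounded. Thus (c′) forces $\sum_jF((m/\delta)^j)<\infty$, which implies $E\log\hat\xi<\infty$. ∎

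### 7.3 A rootless BQP with infinite occupation measure

Take $S=\mathbb N_0$, $B=\{0\}$ and $\xi_0=0$. For $n\ge1$, let $p(n,n-1)=1$, and let $\xi_n$ have a fixed law $\xi$ satisfying
$$m<1,\qquad P(\xi=1)>0,\qquad E[\xi\log^+\xi]=\infty.$$
Then $h(n)=m^n$, and the $Q$-invariant measures are the multiples of $n\mapsto m^{-n}$. Their adjoint chain from $0$ is $X_k=k$, and
$$\sum_{k\ge1}\Psi(k)\ge\tfrac12\sum_{k\ge1}E\min\{1,(\hat\xi-1)m^{k-1}\}=\infty.$$
By Theorem 2, no nonzero rootless BQP has an occupation measure that is finite at every point.

On the other hand, $\rho(0)=1$ and $\rho(n)=\rho(n-1)/\tilde Q(n,n-1)$ define a $\tilde Q$-invariant measure. From $u=r+\tilde Qu$ we get $\rho(n)r(n)=\rho(n)u(n)-\rho(n-1)u(n-1)$. Hence
$$\langle\rho,r\rangle=\lim_n\rho(n)u(n)=\prod_{n\ge1}\Big(1-\frac{r(n)}{u(n)}\Big)^{-1}.$$
Put $s_n=u(n-1)$. Then $s_{n+1}\le ms_n$, $u(n)\ge P(\xi=1)s_n$ and $r(n)\le E\min(1,\xi^2s_n^2)$. Therefore
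$$P(\xi=1)\sum_{n\ge1}\frac{r(n)}{u(n)}\le m\,E\sum_{n\ge1}\min\Big(\frac1{\hat\xi s_n},\ \hat\xi s_n\Big)\le\frac{2m}{1-m}.$$
So $\langle\rho,r\rangle<\infty$, and Theorem 3 gives a nonzero rootless BQP. Its occupation measure must be infinite at some point.

Thus Theorem 3 describes processes that no $Q$-excessive measure represents. The example also shows that Theorems 4.3 and 5.8(3) of [DM], which are stated without (1.2), must be restricted to BQPs with locally finite occupation measure.
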